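\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textit{Proof}: }{\hfill$\blacksquare$\medskip}
\newcommand{\sy}[1]{\mathsf{#1}}

\title{Key recovery from a single plaintext for a chaotic encryption scheme
based on circular bit shift and XOR operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A block cipher driven by the third binary digit of a logistic-map orbit is
known to lose its keystream to an attacker who holds two plaintexts encrypted
with one key. This paper shows that a single plaintext can reveal the control
parameter $\mu$ and the internal state exactly. For double-precision arithmetic
and $3.999\le\mu\le4$, a range containing the designers' key, the findings are:
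1) one known block whose states show a certain pattern of order $\ell$ confines
$\mu$ and the state to fewer than $2^{76-4\ell}$ candidates, whatever the
rounding errors are; 2) in the ideal model of the generator, the designers' key
falls on average to 160\,KiB of one known plaintext and about $2^{32}$ trials,
against $2^{93}$ for exhaustive search; 3) a single ciphertext is enough if its
plaintext contains guessable blocks. The attack exploits the uneven spacing of
floating-point numbers.
\end{abstract}

\section{Introduction}

Many ciphers draw their keystream from a chaotic map, and many of them have been
broken \cite{AL}. The breaks differ in strength. Some recover a stretch of
keystream, which helps only as long as that stretch is reused. Others recover
the key.

Xiang et al.\ \cite{Xiang} proposed a cipher that rotates and masks each block
under the control of the logistic map, and Yu and Cao \cite{Yu} gave a variant
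driven by a delayed neural network. Li, Li, Alvarez, Chen and Lo \cite{Li}
reconstructed the keystream of both from two chosen plaintexts, and most of it
from two known ones. Other chosen-plaintext attacks appear in
\cite{Wang,Xu,Yang}. As far as we know, all published attacks on these schemes
stop at the keystream. They need it to be reused, and they give nothing beyond
the length of the known plaintexts.

We study the logistic-map scheme, the stronger of the two according to
\cite{Li}. We lower the number of known plaintexts from two to one and recover
$\mu$ and the internal state, so that later blocks can be decrypted without
limit. The idea is as follows. A floating-point state $x$ close to $1$ lies on a
grid of step $2^{-53}$. The next states are small, so their absolute rounding
errors are far below that step. The subsequent orbit therefore determines $x$,
as a function of $\mu$, much more finely than the grid, and few values of $\mu$
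put this function on a grid point.

Symbolic dynamics \cite{MSS} is a standard tool against such ciphers
\cite{AMRP,Wu,Arroyo}, and the designers noticed that their scheme leaks
information about the orbit \cite[Sec.~6.2]{Xiang}. The method of
\cite{Wu,Arroyo} starts from the left/right itinerary, estimates $\mu$, and
leaves the remaining digits to exhaustive search. Here the itinerary is hidden
behind the third digit and an unknown rotation. Everett \cite{Everett} gives a
general interval algorithm for a known map in fixed-point arithmetic. Mironov
\cite{Mironov} showed, in differential privacy, that gaps between
floating-point values can leak a secret. We know of no earlier use of these gaps
to find the parameter of a chaotic map.

The main results, Theorems~\ref{th:sieve} and~\ref{th:kpa}, are deterministic.
The estimate of how much plaintext is needed, Theorem~\ref{th:model}, is proved
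in a stated probabilistic model. No experiments are reported.

Section~\ref{s:scheme} recalls the scheme, and Sec.~\ref{s:problems} describes
the weaknesses of its generator. The attacks are in Sec.~\ref{s:attack}, and
Sec.~\ref{s:end} states their limits.

\section{The Chaotic Encryption Scheme}\label{s:scheme}

Write $a\lll d$ for the left rotation of a 64-bit word by $d$ places, and
$b(x)=\lfloor8x\rfloor\bmod2$ for the third binary digit of $x$. The key
consists of $x(0)$ and the parameter $\mu$ of $f(x)=\mu x(1-x)$. Following the
description in \cite{Li}, the blocks $P_0,P_1,\dots$ are encrypted thus.
\begin{itemize}
\item \textit{Step 1}: Discard 250 iterates and put $j=0$.
\item \textit{Step 2}: Take the next 70 iterates, the \emph{states of block
$j$}. Their third digits form a word $w_j=(A_j,D_j)$, where $A_j$ has 64 bits
and $D_j$ has 6.
\item \textit{Step 3}: Output $C_j=(P_j\lll D_j)\oplus A_j$.
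\item \textit{Step 4}: Discard $D_j$ iterates, increase $j$ and return to
Step~2.
\end{itemize}

We assume IEEE double precision with rounding to nearest, and put $u=2^{-53}$.
The difference $1-x$ is formed first, and the three factors are then multiplied
in any order. The states stay in $(0,1)$ and there is no underflow; none is
possible once the orbit has reached $1/2$. Except in Sec.~\ref{s:other},
\[ 3.999\le\mu\le4 . \]
The designers' key has $\mu=3.9999995$ (see \cite{Li}). The range contains about
$2^{41}$ parameters, and $[1/2,1)$ alone contains $2^{52}$ states, so exhaustive
search faces about $2^{93}$ pairs.

\begin{definition}
Let $M=[3.99899,\,4.00001]$. An \emph{orbit} is a real sequence in $(0,1)$ with
$x_{t+1}=m_tx_t(1-x_t)$ and all $m_t\in M$. Its \emph{itinerary} is the string
with $\sigma_t=\sy L$ if $x_t<1/2$ and $\sigma_t=\sy R$ otherwise.
\end{definition}

\section{Some Security Problems}\label{s:problems}

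\subsection{Structure of the Rounding Errors}

\begin{property}\label{p:round}
The computed states form an orbit with $|\ln(m_t/\mu)|\le3.01u$. Each computed
state in $[1/2,1)$ is an integer multiple of $u$.
\end{property}
\begin{proof}
Each of the three operations multiplies its exact result by $1+\delta$ with
$|\delta|\le u$ \cite[Ch.~2]{Higham}. Absorb these factors into $m_t$. The
second claim is the spacing of doubles in $[1/2,1)$.
\end{proof}

\subsection{Leakage of the Itinerary}

Define three strings of length 9:
\[ W_1=\sy{LRLLRRRRL},\qquad W_2=\sy{RRRRRRRRR},\qquad W_3=\sy{RLRRRRLRR}. \]

\begin{property}\label{p:decode}
From an $n$-bit word $w$ one can compute, in $O(n)$ steps, a list of at most 25
strings with the following property. If an orbit $x_0,\dots,x_{n-1}$ has third
digits $w$, and $\sigma_1\cdots\sigma_{n-1}$ contains no $W_i$, then its
itinerary $\sigma$ is in the list.
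\end{property}
\begin{proof}
Table~\ref{t:orbits} encloses the images of $1/8$, $2/8$ and $3/8$ for arbitrary
parameters in $M$. Each row follows from the previous one by monotonicity and
outward rounding. So the image of $i/8$ always has an itinerary starting with
$W_i$.

Write $\beta\prec\gamma$ if, at the first place where the two strings differ,
$\beta$ has $\sy L$ after an even number of $\sy R$'s, or $\sy R$ after an odd
number. The maps increase left of $1/2$ and decrease right of it. Hence, for two
points iterated with the same parameters, $\prec$ between the itineraries
implies $<$ between the points \cite{MSS}.

Let $\gamma=\sigma_{t+1}\cdots\sigma_{n-1}$. Suppose that $\gamma$ differs from
each $W_i$ at some place, and let $c(\gamma)$ count the $i$ with
$W_i\prec\gamma$. Compare $x_{t+1}$ with the images of the points $i/8$, using
the parameters $m_t,m_{t+1},\dots$. This shows that $\min(x_t,1-x_t)$ exceeds
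exactly $c(\gamma)$ of $1/8,2/8,3/8$ and equals none of them. So
$\lfloor8x_t\rfloor$ is $c(\gamma)$ if $\sigma_t=\sy L$, and $7-c(\gamma)$
otherwise. That is,
\begin{equation}\label{e:rule}
\sigma_t=\sy L\iff b(x_t)\equiv c(\gamma)\pmod2 .
\end{equation}

Build the list from right to left, starting with the empty string. If a current
string $\gamma$ begins with some $W_i$, drop it. If it is a proper prefix of
some $W_i$, extend it by both symbols. Otherwise extend it by \eqref{e:rule}.
The itinerary in question is never lost. The $W_i$ have $1+2+3\cdot7=24$
distinct proper prefixes, and each causes at most one branching. Hence there are
never more than 25 strings.
\end{proof}

\begin{table}[ht]
\centering
\caption{Enclosures of the first nine images for parameters in $M$.}
\label{t:orbits}
\begin{tabular}{c|c|c|c}
\hline
Step & $1/8$ & $2/8$ & $3/8$\\ \hline
1 & $[0.4373,0.4376]$ & $[0.7498,0.7501]$ & $[0.9372,0.9376]$\\
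2 & $[0.9840,0.9845]$ & $[0.7496,0.7505]$ & $[0.2339,0.2355]$\\
3 & $[0.061,0.063]$ & $[0.7488,0.7509]$ & $[0.7165,0.7202]$\\
4 & $[0.229,0.237]$ & $[0.748,0.753]$ & $[0.805,0.813]$\\
5 & $[0.706,0.724]$ & $[0.743,0.754]$ & $[0.607,0.628]$\\
6 & $[0.799,0.831]$ & $[0.741,0.764]$ & $[0.934,0.955]$\\
7 & $[0.561,0.643]$ & $[0.721,0.768]$ & $[0.171,0.247]$\\
8 & $[0.917,0.986]$ & $[0.712,0.805]$ & $[0.566,0.744]$\\
9 & $[0.055,0.305]$ & $[0.627,0.821]$ & $[0.761,0.983]$\\ \hline
\end{tabular}
\end{table}

\subsection{Missing Bytes for Smaller Parameters}\label{s:other}

Lowering $\mu$ to escape our range leaves a different defect. For
$3.75\le\mu<3.999$, once an iterate has reached $1/2$, \emph{no byte of any
$A_j$ is zero}.

Indeed, now $3.74\le m_t\le3.9991$. A state in $[1/4,3/8)$ can be followed by
digit 0 only in $[3/4,7/8)$, and a state there only in $[1/2,5/8)$. A state in
$[1/2,5/8)$ is followed by digit 1. So a run of zeros consists of states in
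$[0,1/8)$ and then at most three others. Every state is at least $0.00084$, and
four steps from there give lower bounds $0.0031$, $0.011$, $0.04$, $0.14$. Thus
at most four consecutive states lie in $[0,1/8)$, and a run has at most seven
zeros.

\section{Cryptanalysis}\label{s:attack}

We first bound how an orbit with a given itinerary depends on its parameters,
and then turn the bounds into attacks.

\subsection{Some Special Properties of Backward Orbits}

Write $x_t=\sin^2\phi_t$ with $0<\phi_t<\pi/2$, and $m_t=4\exp(-\lambda_t)$. The
recursion becomes $\sin2\phi_t=\exp(\lambda_t/2)\sin\phi_{t+1}$. Let a prime
denote the derivative along any variation. Differentiation gives
\begin{equation}\label{e:diff}
\phi_t'=\pm\frac{\kappa_{t+1}}2
\Big(\phi_{t+1}'+\frac{\lambda_t'}2\tan\phi_{t+1}\Big),\qquad
\kappa_{t+1}=\Big(1-\frac{1-m_t/4}{1-x_{t+1}}\Big)^{-1/2},
\end{equation}
with sign $+$ if $\sigma_t=\sy L$ and $-$ if $\sigma_t=\sy R$. Note that
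$1-m_t/4\le2.53\cdot10^{-4}$.

\begin{property}\label{p:back}
Let $\sigma_0\cdots\sigma_{s+1}$ end in $\sy R$ and contain no $\sy{LLLL}$. Put
$J=[0.1464,1/2]$ if $\sigma_s=\sy L$, and $J=[1/2,0.8536]$ otherwise.
\begin{itemize}
\item[(a)] Every orbit with this itinerary has $x_s\in J$. Conversely, any
$x_s\in J$ and $m_0,\dots,m_{s-1}\in M$ determine a unique orbit with symbols
$\sigma_0\cdots\sigma_{s-1}$, and it depends smoothly on them.
\item[(b)] Suppose that $\phi_s'=0$ and all $|\lambda_t'|\le1$, and put
$H_t=|\phi_t'|+\frac12\tan\phi_t$. The following upper bounds hold, according to
how $\sigma_t\sigma_{t+1}\cdots$ begins (the \emph{type} of $t$).
\[
\begin{array}{c|ccccc}
\text{type} & \sy{LL} & \sy{LR} & \sy{RR} & \sy{RLR} & \sy{RLL}\\ \hline
x_t & 0.1466 & 0.5 & 0.8536 & 0.962 & 0.99762\\
\tan\phi_t & 0.42 & 1 & 2.42 & 5.04 & 20.5\\
\kappa_t & 1.001 & 1.001 & 1.001 & 1.004 & 1.06\\
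H_t & 3.72 & 7 & 7.7 & 6.1 & 12.2
\end{array}
\]
\item[(c)] If all $\lambda_t'=0$, then for every $i\le s$,
\[ |\phi_0'|\le1.06^{\lceil i/3\rceil}\,1.004^{\,i-\lceil i/3\rceil}\,
2^{-i}\,|\phi_s'| . \]
\end{itemize}
\end{property}
\begin{proof}
For parameters in $M$, each number in the list
\begin{equation}\label{e:chain}
0.00238,\quad0.0095,\quad0.038,\quad0.1464,\quad0.5
\end{equation}
but the last is mapped below the next one. This gives $x_s\in J$.

Now construct the orbit backwards from $x_s\in J$. At a position where the
string reads $\sy R\sy L^j\sy R$, the list gives
$1-x_t\ge0.1464$, $0.038$, $0.0095$, $0.00238$ for $j=0,1,2,3$. No larger $j$
occurs. Also, $0.1466$ is mapped above $1/2$. This proves the first row of the
table. In particular $x_t<m_{t-1}/4$, so there is exactly one preimage on each
side of $1/2$, and it is smooth. The construction can therefore continue, which
proves (a).

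The second and third rows follow from the first. By \eqref{e:diff},
$H_t\le\frac12\tan\phi_t+\frac12\kappa_{t+1}H_{t+1}$, and
$H_s=\frac12\tan\phi_s$. The last row follows by backward induction from
\[
\begin{array}{ll}
\sy{LL}:\ 0.21+0.5005\cdot7\le3.72, & \sy{LR}:\ 0.5+0.53\cdot12.2\le7,\\
\sy{RR}:\ 1.21+0.53\cdot12.2\le7.7, & \sy{RLR}:\ 2.52+0.5005\cdot7\le6.1,\\
\sy{RLL}:\ 10.25+0.5005\cdot3.72\le12.2. &
\end{array}
\]
In (c), $|\phi_0'|=|\phi_s'|\prod_{t=1}^s(\kappa_t/2)$. Every factor is below 1,
and positions of type $\sy{RLL}$ are at least three apart.
\end{proof}

The range of $\phi_s$ corresponding to $J$ has length between $0.392$ and
$0.393$.

\begin{definition}
For $4\le\ell\le13$, let $\mathcal W_\ell$ be the set of strings
\[ \sigma=\sy R\,\sy L^\ell\,\sy{RRR}\,v,\qquad|v|=49, \]
such that $\sy{RRR}\,v$ contains none of $\sy{LLLL},W_1,W_2,W_3$. Their length
is $n=\ell+53$. A block is \emph{$\ell$-weak} if the itinerary of its 70 states
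contains a member of $\mathcal W_\ell$.
\end{definition}

\begin{property}\label{p:Z}
For each $\sigma\in\mathcal W_\ell$ there is a function $Z$ on $M$, evaluated
with fewer than $n$ square roots, such that
\begin{equation}\label{e:slope}
\ell-3\le-\frac{d\ln Z}{d\ln\mu}\le1.14(\ell+10),
\end{equation}
and every computed orbit with parameter $\mu$ and itinerary $\sigma$ satisfies
\begin{equation}\label{e:close}
\Big|\ln\frac{1-x_0}{Z(\mu)}\Big|\le157u .
\end{equation}
Both $Z$ and $1-x_0$ lie in $[0.23\cdot4^{-\ell},\,0.36\cdot4^{-\ell}]$.
\end{property}
\begin{proof}
Let $s+1$ be the position of the last $\sy R$, so that $s\ge\ell+48$. Apply
Property~\ref{p:back} to $\sigma_{\ell+1}\cdots\sigma_{s+1}$, keeping the
indices, and continue backwards along $\sigma_\ell,\dots,\sigma_0$. This makes
$z=1-x_0$ a smooth function of $(\lambda_0,\dots,\lambda_{s-1},\phi_s)$ on a
box. Let $Z(\mu)$ be its value when all $m_t=\mu$ and $\phi_s$ is the midpoint
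of its range.

\emph{Size.} Put $y_0=z$ and $y_t=x_t$ for $1\le t\le\ell$, so that
$y_{t+1}=m_ty_t(1-y_t)$. Positions $\ell+1$ and $\ell+2$ have type $\sy{RR}$.
Taking preimages successively gives
\begin{gather*}
0.69\le x_{\ell+1}\le0.8536,\quad0.221\le y_\ell\le0.31,\quad
0.0586\le y_{\ell-1}\le0.085,\\
y_{\ell-2}\le0.0218,\quad y_{\ell-3}\le0.0055,\quad y_{\ell-4}\le0.00138 .
\end{gather*}
Each further step divides by at least $3.993$, and no step divides by more than
$4.00001$. The bounds on $z$ follow. We also obtain
$\tan\phi_{\ell+1}\ge1.49$ and $\kappa_{\ell+1}\cot\phi_\ell\le1.882$.

\emph{A formula for the derivative.} For $t<\ell$ we have
$(\ln y_t)'=g_t\big((\ln y_{t+1})'+\lambda_t'\big)$, where
$g_t=(1-y_t)/(1-2y_t)$. By the bounds above, the products
$\Pi_t=g_0\cdots g_t$ lie in $[1,1.14]$. With \eqref{e:diff} at $t=\ell$ this
gives
\begin{equation}\label{e:z}
(\ln z)'=\sum_{t=0}^{\ell-1}\Pi_t\lambda_t'+\Pi_{\ell-1}\,\xi,\qquad
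\xi=\kappa_{\ell+1}\cot\phi_\ell
\Big(\phi_{\ell+1}'+\frac{\lambda_\ell'}2\tan\phi_{\ell+1}\Big).
\end{equation}

\emph{Upper bound.} Let $\phi_s'=0$ and all $|\lambda_t'|\le1$. Then
$H_{\ell+1}\le1.21+0.5005\cdot7.7\le5.07$, so $|\xi|\le10$ and
\begin{equation}\label{e:upper}
|(\ln z)'|\le1.14(\ell+10).
\end{equation}

\emph{Lower bound.} Let $\phi_s'=0$ and all $\lambda_t'=1$, and put
$G_t=\phi_t'+\frac12\tan\phi_t$, so that $|G_t|\le12.2$ for $t>\ell$. At a
symbol $\sy R$, \eqref{e:diff} reads
$G_t=\frac12\tan\phi_t-\frac12\kappa_{t+1}G_{t+1}$. The three consecutive
$\sy R$'s give
\begin{align*}
G_{\ell+3}&\ge0.5-0.53\cdot12.2\ge-5.97,\\
G_{\ell+2}&\le1.21+0.53\cdot5.97\le4.38,\\
G_{\ell+1}&\ge0.745-0.5005\cdot4.38\ge-1.45 .
\end{align*}
Hence $\xi\ge-2.73$, and \eqref{e:z} yields
\[ (\ln z)'\ge\ell-1+\Pi_{\ell-1}(1+\xi)\ge\ell-1-1.14\cdot1.73>\ell-3 . \]
Together with \eqref{e:upper}, this is \eqref{e:slope}.

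\emph{The computed orbit.} By Property~\ref{p:back}(c) with $i=47$, and
\eqref{e:z},
\[ |\partial\ln z/\partial\phi_s|\le1.14\cdot1.882\cdot2.88\cdot2^{-47}<396u . \]
The computed orbit corresponds to a point of the box. Its $\phi_s$ is within
$0.1965$ of the midpoint, and by Property~\ref{p:round} each $\lambda_t$ is
within $3.01u$ of $\ln(4/\mu)$. The mean value theorem bounds the left side of
\eqref{e:close} by $0.1965\cdot396u+3.01u\cdot1.14\cdot23<157u$.
\end{proof}

The error in \eqref{e:close} is \emph{relative}. The absolute error is of order
$4^{-\ell}u$, whereas $1-x_0$ is a multiple of $u$. The next theorem uses this
mismatch. Put
\[ K_\ell=0.15(\ell+10)\,2^{53-4\ell}+2,\qquad
T_\ell=\min\Big\{K_\ell\Big(1+\frac{320}{\ell-3}\Big),\ 2^{41.1}\Big\}. \]

\begin{theorem}\label{th:sieve}
Given $\sigma\in\mathcal W_\ell$, one can list at most $T_\ell$ pairs of doubles,
using at most $3T_\ell$ evaluations of $Z$, with the following property. If
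$x_0$ is a computed iterate for the parameter $\mu$ and its computed itinerary
starts with $\sigma$, then $(\mu,x_0)$ is in the list.
\end{theorem}
\begin{proof}
Since $x_0$ is an iterate, $x_0\le\frac14\mu\exp(3.01u)$. As
$1-x_0\le0.36\cdot4^{-\ell}$, the parameter lies in
\[ I=\{\mu\in[3.999,4]:\ \ln(4/\mu)\le0.361\cdot4^{-\ell}\}. \]
By Property~\ref{p:round}, $x_0=1-ku$ for an integer $k$. List the pairs
$(\mu,1-ku)$ with $\mu\in I$ a double and $|\ln(ku/Z(\mu))|\le157u$. By
\eqref{e:close}, the true pair is among them. It is enough to evaluate $\ln Z$
to within $u$ and compare with $158u$. To allow for this, we count all pairs
satisfying the inequality with $160u$.

For fixed $\mu$, the integer $k$ lies in an interval of length at most
$321\cdot0.36\cdot4^{-\ell}<0.46$. So each $\mu$ occurs at most once, and $I$
contains fewer than $2^{41.1}$ doubles.

By \eqref{e:slope}, $Z$ varies over $I$ by at most
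\[ 0.36\cdot4^{-\ell}\cdot1.14(\ell+10)\cdot0.361\cdot4^{-\ell}
<0.15(\ell+10)16^{-\ell}. \]
Hence at most $K_\ell$ integers $k$ occur. For fixed $k$, \eqref{e:slope}
confines $\ln\mu$ to an interval of length $320u/(\ell-3)$. Doubles in $[2,4]$
are $4u$ apart, so their logarithms are at least $u$ apart. Each $k$ thus gives
at most $1+320/(\ell-3)$ parameters.

Since $Z$ is monotone, two bisections find these parameters with 84 evaluations
per $k$. Alternatively, one evaluation per $\mu$ suffices. The cheaper method
takes at most $3T_\ell$ evaluations, because $1+320/(\ell-3)\ge33$.
\end{proof}

\begin{remark}
The condition $\mu\in I$ is the usual constraint from symbolic dynamics. Alone,
it leaves of the order of $2^{53-2\ell}$ parameters. The grid doubles the saving
in the exponent from $2\ell$ to $4\ell$. For $\ell=10$, about $2^{31.5}$
parameters become $2^{20.2}$ complete pairs.
\end{remark}

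\subsection{Known-Plaintext Attack}

Fix $\ell$ and process the known blocks $(P_j,C_j)$ one at a time.
\begin{itemize}
\item \textit{Step 1}: For $d=0,\dots,63$, form the 70-bit word
$\big(C_j\oplus(P_j\lll d),\,d\big)$.
\item \textit{Step 2}: Apply Property~\ref{p:decode} to each of its $18-\ell$
windows of $\ell+53$ bits. Keep the strings that belong to $\mathcal W_\ell$.
\item \textit{Step 3}: Apply Theorem~\ref{th:sieve} to each string kept. Each
pair listed, with the position of the window, is a \emph{candidate}.
\item \textit{Step 4}: Run the cipher forward from each candidate, and discard
the candidate as soon as it contradicts a known block.
\end{itemize}

\begin{theorem}\label{th:kpa}
For any block, Steps 1--3 produce at most
$1600(18-\ell)T_\ell<2^{76-4\ell}$ candidates. If block $j$ is $\ell$-weak, then
for every value of $P_j$ one candidate consists of the true $\mu$ and the true
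state. This candidate survives Step~4. It decrypts all blocks after the $j$-th
in every message under the same key, whatever its length.
\end{theorem}
\begin{proof}
There are 64 words, $18-\ell$ windows per word, at most 25 strings per window
and at most $T_\ell$ pairs per string. The numerical bound follows by inserting
$\ell=4,\dots,13$.

For $d=D_j$, the word in Step~1 is $w_j$. One of its windows has an itinerary
$\sigma\in\mathcal W_\ell$. No $W_i$ starts inside the run $\sy L^\ell$, since
none begins with $\sy{LL}$ or $\sy{LRR}$. So Property~\ref{p:decode} finds
$\sigma$, and Theorem~\ref{th:sieve} lists the true pair. The window starts
before the bits of $D_j$. The pair and its position therefore reproduce the rest
of the generator's computation exactly.
\end{proof}

For $\ell=10$, eight known bytes in a weak block thus give fewer than $2^{34}$
candidates. It remains to ask how often weak blocks occur.

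\begin{property}\label{p:count}
$|\mathcal W_\ell|\ge2^{49}/10$, and at most $2^{38}$ members of
$\mathcal W_\ell$ share their last nine symbols.
\end{property}
\begin{proof}
Let $F_i$ count the strings of length $i$ without $\sy{LLLL}$. Then
$F_0,\dots,F_7$ are $1,2,4,8,15,29,56,108$, and each term is the sum of the four
before it. Let $\rho=1.92756\ldots$ solve $\rho^4=\rho^3+\rho^2+\rho+1$. For
$i\ge4$, the ratio $F_i/\rho^i$ is a convex combination of the four previous
ratios. So it is always at most $1.118$, and it lies in $[1.086,1.093]$ for
$i\ge4$. The second claim is $F_{40}\le1.093\rho^{40}\le2^{38}$.

Among the $F_{49}$ strings $v$, those containing some $W_i$ number at most
\[ 3\sum_{h=0}^{40}F_hF_{40-h}\le123\cdot1.118\cdot1.093\,\rho^{40}
\le0.41\rho^{49}. \]
If a $W_i$ starts in the prefix $\sy{RRR}$, then $v$ begins with $\sy R^6$ or
$\sy{LRRRRLRR}$. This excludes at most $F_{43}+F_{41}\le0.028\rho^{49}$ more. At
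least $0.648\rho^{49}>2^{49}/10$ strings remain.
\end{proof}

No frequency bound can hold for every key, since an orbit may fall into a short
cycle. We therefore use the \emph{ideal model} of the generator. In this model,
the blocks are independent of one another and of the plaintext, and in each
block both the itinerary and $w_j$ are uniformly distributed. These are the
exact one-block distributions of the real-valued map with $\mu=4$ under its
invariant density \cite{KT}, which is the behaviour the design aims at. For the
digital generator the model is an assumption.

\begin{theorem}\label{th:model}
In the ideal model, the expected number of blocks up to and including the first
$\ell$-weak one is at most $N_\ell=160\cdot2^\ell/(18-\ell)$. The expected total
number of candidates from these blocks is at most $2^{12}T_\ell$.
\end{theorem}
\begin{proof}
A member of $\mathcal W_\ell$ contains $\sy{RLLLL}$ only at its start, so two
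members cannot lie in one block. By Property~\ref{p:count}, a block is weak with
probability $q\ge(18-\ell)2^{-\ell-4}/10$, and $1/q\le N_\ell$.

Apply Property~\ref{p:decode} to a uniform window. After nine steps there are at
most 25 strings, and no later branching occurs. By \eqref{e:rule}, different
values of the other $\ell+44$ bits lead from a given string to different
results. So the expected number of results in $\mathcal W_\ell$ is at most
$25\cdot2^{38}/2^{\ell+44}=6.25\cdot2^{-\ell-4}$.

For each $d$, the first 64 bits of the word in Step~1 are uniform. Summing over
$d$ thus gives 64 times the expectation for a uniform 70-bit word. On average, a
block yields at most $400(18-\ell)2^{-\ell-4}\le4000q$ strings. Whether block
$j$ is reached depends only on earlier blocks, and $1/q$ blocks are reached on
average. The expected total is at most $4000<2^{12}$ strings, each giving at
most $T_\ell$ candidates.
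\end{proof}

A large order requires $\mu$ to be close to 4. A sufficient condition for weak
patterns to exist is $4-\mu\le0.9\cdot4^{-\ell}$, and they then keep about half
of their ideal weight or more. To see this, take the real-valued map and perform
the construction of Property~\ref{p:Z} for the string $\sigma\sy R$. Since
$x_0\le1-0.23\cdot4^{-\ell}<\mu/4$, each $x_0$ obtained has two preimages. Since
$\kappa_t\ge1$, each backward step shrinks angles by a factor of at most 2. So
the points whose image has itinerary $\sigma$ fill a fraction at least
$0.392\cdot2^{1-n}/(\pi/2)>0.49\cdot2^{-n}$ of the range of $\phi$. The ideal
value is $2^{-n}$.

Table~\ref{t:cost} evaluates the bounds. The designers' key admits $\ell=10$,
for which the plaintext needed is smaller than one $512\times512$ grey-scale
image.

\begin{table}[ht]
\centering
\caption{Upper bounds. The last two columns are expectations in the ideal model.}
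\label{t:cost}
\begin{tabular}{c|c|c|c|c}
\hline
$\ell$ & suitable $4-\mu$ & $T_\ell$ & known blocks & candidates\\ \hline
4 & $\le10^{-3}$ & $2^{41.1}$ & 183 & $2^{53.1}$\\
6 & $\le2.1\cdot10^{-4}$ & $2^{37.1}$ & 854 & $2^{49.1}$\\
8 & $\le1.3\cdot10^{-5}$ & $2^{28.5}$ & 4096 & $2^{40.5}$\\
10 & $\le8.5\cdot10^{-7}$ & $2^{20.2}$ & 20480 & $2^{32.2}$\\
12 & $\le5.3\cdot10^{-8}$ & $2^{12}$ & 109227 & $2^{24}$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
Once $\mu$ is known, earlier states are cheap to find. Suppose that the first 58
symbols of a known block avoid $\sy{LLLL}$ and the $W_i$. Steps 1 and 2, applied
to this window, give at most 1600 strings, including the true one. For each,
Property~\ref{p:back}(b) and (c), with $i=53$, determine $\phi_0$ to within
$3.01\cdot12.2u+0.65u<38u$. By \eqref{e:chain}, $x_0\ge0.0095$, so $\ln x_0$ is
determined to within $790u$. This leaves fewer than $2^{11}$ doubles per string.
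Counting as in Property~\ref{p:count}, a block qualifies with probability at
least $(1.086-0.5)(\rho/2)^{58}>1/15$ in the ideal model. On average, then,
fewer than 15 leading blocks stay outside the recovered keystream.
\end{remark}

\subsection{Ciphertext-Only Attack}

Suppose that the attacker holds one ciphertext and a dictionary of $Q$ likely
plain-blocks. Examples are the zero block ($Q=1$) and runs of eight equal pixels
($Q=256$). Apply Steps 1--3 to every cipher-block with every dictionary entry.
By Theorem~\ref{th:kpa}, the true parameter and state are listed as soon as the
plaintext of one weak block is in the dictionary. A candidate is tested by
decrypting the following blocks and looking for dictionary entries.

Assume the ideal model, and let each plain-block be in the dictionary
independently with probability $\beta$. The words of Step~1 have the same
distribution for a wrong guess as for a right one. The proof of
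Theorem~\ref{th:model} therefore applies, with success probability $\beta q$ and
$Q$ times as many strings per block. On average, at most $N_\ell/\beta$
cipher-blocks and $2^{12}QT_\ell/\beta$ candidates are needed.

Neither attack uses a keystream twice. Both still work if $x(0)$ is changed for
every message, which would stop the attacks of \cite{Li}; the recovered state
then decrypts the rest of that message. Both also work if the number of
discarded iterates is made to depend on the ciphertext.

\section{Conclusions}\label{s:end}

For $3.999\le\mu\le4$ in double precision, one known weak block reduces the
parameter and state of the scheme of \cite{Xiang} to a short explicit list. This
replaces two plaintexts by one, gives the generator itself in place of a
keystream prefix, and extends to a ciphertext-only attack. The best parameters
for the statistics of the keystream, those nearest to 4, admit the cheapest
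attack.

The result has limits. It takes more time than the attack of \cite{Li} when two
plaintexts are available. It does not cover fixed-point arithmetic, the
neural-network scheme, or key recovery for $\mu<3.999$. The frequency of weak
blocks is derived in the ideal model and not for the digital orbit, and the
constants are not claimed to be optimal.

\end{document}
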